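# Laminations of pseudoconcave graphs over $\mathbb C^n\times\mathbb R^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valnegri proved that an $n$-pseudoconcave set which is locally a continuous graph over a closed subset of $\mathbb C^n\times\mathbb R$ is foliated by complex $n$-manifolds. We extend this to graphs over closed subsets of $\mathbb C^n\times\mathbb R^k$ for every $k$, and we allow the remaining complex coordinates to be finitely many-valued. For $k\ge2$ we assume a contraction condition in the real variables, whose constant is sharp. As applications, we treat pseudoconcave subsets of $C^1$ manifolds of any dimension, and we obtain the Monge–Ampère foliation of a $C^2$ plurisubharmonic function of constant rank in every dimension.

## 1. Introduction

### Definitions

Fix $n\ge1$. A *test function* is a real $C^2$ function on an open subset of $\mathbb C^N$ whose Levi form has at least $N-n+1$ positive eigenvalues at each point. A locally closed set $Z\subset\mathbb C^N$ is *$n$-pseudoconcave* if no test function has a local maximum on $Z$. This is the usual test-function form of the notion used in [V]; see [S1, Theorems 4.2 and 5.1] and [PS, §4]. For $N=n+1$ it says that the complement of $Z$ is locally pseudoconvex along $Z$.

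For $Z\subset\mathbb C^n\times\mathbb C^m$, write $Z_z$ for the fibre over $z$ and $Z|_A$ for the part over $A\subset\mathbb C^n$. A *flow box* at $(a,b)\in Z$ is a homeomorphism
$$P\times T\ni(z,t)\longmapsto(z,H(z,t))$$
onto a neighbourhood of $(a,b)$ in $Z$. Here $P$ is a ball centred at $a$, $T$ is a compact neighbourhood of $b$ in $Z_a$, $H$ is holomorphic in $z$, and $H(a,t)=t$. We call $Z$ *laminated* if it has a flow box at each point.

### The best previous results

Shcherbina [Sh] (for $n=1$) and Chirka [C] proved that a continuous pseudoconcave graph in $\mathbb C^{n+1}$ over a domain of $\mathbb C^n\times\mathbb R$ is foliated by complex hypersurfaces. Pawlaschyk and Shcherbina [PS] extended this to higher codimension. The strongest result of this kind is Valnegri's [V]:

> An $n$-pseudoconcave set that is locally the graph of a continuous map $X\to\mathbb R\times\mathbb C^p$, with $X\subset\mathbb C^n\times\mathbb R$ closed, is a disjoint union of complex $n$-manifolds.

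Valnegri deduces the same conclusion for $n$-pseudoconcave subsets of $C^1$ manifolds, and of certain differentiable graphs, of real dimension exactly $2n+1$.

For graphs over $\mathbb C^n\times\mathbb R^k$ with $k\ge2$, Pawlaschyk and Shcherbina note that results are known to them only in the smooth setting. They prove that a $C^2$ CR manifold of CR dimension $n$ which is itself $n$-pseudoconcave is foliated.

### New results

For a locally closed set $X\subset\mathbb C^n\times\mathbb R^k$ and a continuous map $g:X\to\mathbb R^k$, put
$$\Gamma(g)=\{(z,u+ig(z,u)):(z,u)\in X\}\subset\mathbb C^n\times\mathbb C^k .$$

**Theorem A.** *Let $n,k\ge1$ and $p\ge0$. If $k\ge2$, assume that for some $L<1$*
$$|g(z,u)-g(z,u')|\le L|u-u'|\qquad\text{whenever }(z,u),(z,u')\in X. \tag{1}$$
*Let $Z\subset\Gamma(g)\times\mathbb C^p$ be $n$-pseudoconcave, and let $\pi:Z\to\Gamma(g)$ be the projection.*

*(a) If $\pi$ is injective, then $Z$ is laminated.*

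*(b) If $\pi$ has finite fibres, then each point of $Z$ has a neighbourhood in $Z$ that is a disjoint union of analytic sets of pure dimension $n$. Each of these is a finite branched covering of one fixed ball in $\mathbb C^n$.*

*(c) If $n=1$, then (1) can be weakened to $|g(z,u)-g(z,u')|<|u-u'|$ for $u\ne u'$.*

*(d) For all $n\ge1$, $k\ge2$ and $p\ge0$ there is an example with $L=1$ and $\pi$ injective in which $Z\neq\emptyset$ contains no analytic set of positive dimension.*

The case $k=1$ of (a) is Valnegri's theorem, with flow boxes added to the conclusion. The cases $k\ge2$ are new, and (b) extends his theorem even for $k=1$. The map $g$ is only assumed continuous in $z$, and $X$ need not have interior points.

For $k\ge2$, Theorem A comes from the following criterion.

**Theorem B.** *Let $Z\subset\mathbb C^n\times\mathbb C^k$ be $n$-pseudoconcave. Let $Q$ be a holomorphic polynomial on $\mathbb C^k$ with $Q(0)=0$ and*
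$$\operatorname{Re}Q(w-w')>0\qquad\text{for all $z$ and all distinct }w,w'\in Z_z. \tag{2}$$

*(a) If $n=1$, then $Z$ is laminated.*

*(b) Let $n$ be arbitrary. If $Q$ is homogeneous of degree $d$ and $\operatorname{Re}Q(w-w')\ge|w-w'|^d$ for all such pairs, then $Z$ is laminated, with bi-Lipschitz flow boxes.*

**Corollary C.** *Let $S\subset\mathbb C^N$ be a real $C^1$ submanifold of any dimension, and let $Z\subset S$ be $n$-pseudoconcave, $n<N$. If $x\in Z$ and $\dim_{\mathbb C}(T_xS\cap iT_xS)\le n$, then $Z$ has a bi-Lipschitz flow box at $x$ in suitable linear coordinates.*

The hypothesis is automatic if $\dim S=2n+1$. So Corollary C contains both the $C^1$ result of [V] and the $C^2$ result of [PS].

**Corollary D.** *Let $\varphi$ be a $C^2$ plurisubharmonic function on an open set $\Omega\subset\mathbb C^m$, with Levi form of constant rank $m-n$, where $1\le n<m$. Then $\Omega$ is foliated, with bi-Lipschitz charts, by complex $n$-manifolds tangent to the kernel of the Levi form. On each leaf, $\varphi$ is pluriharmonic and the derivatives $\partial\varphi/\partial x_j$ are holomorphic.*

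Bedford and Kalka [BK] obtained this foliation for $\varphi\in C^3$. Yang and You [YY] recently treated $\varphi\in C^2$ when $m=2$. Corollary D covers all dimensions and ranks.

**Method.** We disintegrate a representing measure and take barycentres of the fibre measures. This device comes from the work of Alexander–Wermer [AW] and Słodkowski [S2] on hulls with convex fibres. Our fibres are not convex, so we also average $Q$. This produces pluriharmonic barriers that force the barycentres to lie in $Z$. An iteration on shrinking plane domains localises the argument. A polarisation argument then passes from discs to $n$-dimensional leaves.

I do not know whether (2) alone suffices when $n\ge2$.

## 2. Preliminaries

Write $\Delta_r=\{\tau\in\mathbb C:|\tau|<r\}$, $\Delta=\Delta_1$, and $\mathbb B$ for the unit ball of $\mathbb C^k$. Besides textbook facts, we use four results. Theorem B and the two corollaries use only the first.

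**(R1)** (A consequence of Beurling's projection theorem [GM, Ch. III].) There is an absolute constant $c_0\in(0,1)$ with the following property. Let $V\ni0$ be a bounded plane domain whose complement meets every circle $|z|=s$ with $\frac12\le s\le\frac34$. Then $\partial V\cap\overline\Delta_{3/4}$ has harmonic measure at least $c_0$ at $0$.

**(R2)** (Chirka [C], in the form obtained in [V, §1].) Let $D\subset\mathbb C^n\times\mathbb R$ be a convex domain and $g:D\to\mathbb R$ continuous. Let $Z\subset\Gamma(g)$ be relatively closed and $n$-pseudoconcave. Then each point of $Z$ lies on the graph of a holomorphic function over a domain of $\mathbb C^n$, and this graph is contained in $Z$ and closed in $D\times i\mathbb R$.

**(R3)** (Hartogs–Oka–Nishino [N, Ch. 4].) Let $P\subset\mathbb C^n$ be a ball. A nonempty, bounded, relatively closed, $n$-pseudoconcave subset of $P\times\mathbb C$ with finite fibres is an analytic hypersurface.

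**(R4)** ([HST, Theorem 1.1].) There is a nonempty closed $n$-pseudoconcave set $\mathcal E\subset\mathbb C^{n+1}$ containing no analytic set of positive dimension.

The next lemma collects standard facts.

**Lemma 1.** *Let $Z$ be $n$-pseudoconcave.*

*(a) If $Z\subset\mathbb C^n\times\mathbb C^k$ and $\phi:\Delta\to\mathbb C^n$ is a holomorphic immersion, then $\{(\tau,w):(\phi(\tau),w)\in Z\}$ is $1$-pseudoconcave.*

*(b) If $Z$ is bounded and relatively closed in $\Omega\times\mathbb C^p$, with $\Omega\subset\mathbb C^M$ open and $M\ge n$, then its projection to $\Omega$ is $n$-pseudoconcave.*

*(c) If $F$ is holomorphic near $Z$ and $F(Z)\cap(-\infty,0)=\emptyset$, then $Z\cap\{F=0\}$ is $n$-pseudoconcave.*

*(d) If $Z\subset\mathbb C^n$, then $Z$ is open.*

*Proof.* In (a)–(c), suppose that a test function $\psi$ for the new set has a local maximum on it at $x$. Subtracting a small multiple of $|\cdot-x|^2$, we make the maximum strict. Fix a small closed ball about $x$. Choose $A$ large and then $\delta>0$ small, and consider the following functions.

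- In (a), take local coordinates $(\tau,z')$ on $\mathbb C^n$ in which the curve is $z'=0$, and use $\psi(\tau,w)-A|z'|^2$.
- In (b), use $\psi+\delta|\zeta|^2$, where $\zeta\in\mathbb C^p$.
- In (c), use $\psi-A\operatorname{Re}(F+\delta)^{1/4}$. The function $\operatorname{Re}(F+\delta)^{1/4}$ is pluriharmonic near $Z$. As $\delta\to0$ it converges locally uniformly on $Z$ to $\operatorname{Re}F^{1/4}\ge|F|^{1/4}/\sqrt2$.

Each is a test function for $Z$. On the part of $Z$ in (or over) the ball, it is larger at the centre than on the boundary. So it has a local maximum on $Z$, a contradiction.

For (d), suppose $x\in Z$ is not interior, and take $y\notin Z$ close to $x$. Then $|z-y|^{-2}$ has a local maximum on $Z$. Its Levi form is positive in the radial direction, so it is a test function. ∎

A *lift* of a holomorphic map $\phi:M\to\mathbb C^n$ to $Z\subset\mathbb C^n\times\mathbb C^k$ is a holomorphic map $h:M\to\mathbb C^k$ with $(\phi,h)(M)\subset Z$.

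**Lemma 2.** *Let $Q$ be a polynomial with $Q(0)=0$. Suppose that $Q(w-w')\notin(-\infty,0]$ for distinct $w,w'$ in the same fibre of $Z$.*

*(a) Two lifts of the same map on a connected manifold coincide if they agree at one point.*

*(b) Let $(a,b)\in Z$, let $P$ be a ball centred at $a$, and let $K\subset Z$ be compact. Suppose each $x\in Z$ near $(a,b)$ lies on the graph of a holomorphic map $h_x:P\to\mathbb C^k$, and these graphs lie in $K$. Then $Z$ has a flow box at $(a,b)$.*

*Proof.* (a) The holomorphic function $Q(h-h')$ has a zero and omits $(-\infty,0)$. By the open mapping theorem it vanishes identically. Hence $h=h'$.

(b) By Montel's theorem, the compactness of $K$ and (a), the map $x\mapsto h_x$ is continuous. Put $H(z,t)=h_{(a,t)}(z)$ for $t$ in a small compact neighbourhood $T$ of $b$ in $Z_a$. The map $(z,t)\mapsto(z,H(z,t))$ is continuous and injective. Since $T$ is compact, it is a homeomorphism onto its image. The image contains $x$ whenever $h_x(a)\in T$, and this holds for all $x$ near $(a,b)$. ∎

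By (a), a connected complex manifold in a flow box lies in a single leaf. Thus the leaves do not depend on the coordinates, and different flow boxes are compatible.

## 3. Construction of discs

In this section $Q$ is a polynomial with $Q(0)=0$. Let $E$ be a relatively closed $1$-pseudoconcave subset of $\Delta\times\overline{\mathbb B}$ that contains the origin.

If $G\Subset\Delta$ is open, then a continuous plurisubharmonic function near $\overline G\times\overline{\mathbb B}$ attains its maximum over $E|_{\overline G}$ on $E|_{\partial G}$. Indeed, it is a uniform limit there of smooth strictly plurisubharmonic functions. We call this the maximum principle on $E$.

Call a domain $G\Subset\Delta$ *good* if it is the image of $\Delta$ under a map that is univalent near $\overline\Delta$ and fixes $0$. For good $G$, the maximum principle and the Hahn–Banach theorem give a probability measure $\mu$ on $E|_{\partial G}$ with
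$$\int f\,d\mu=f(0,0)$$
for all $f$ holomorphic near $\overline G\times\overline{\mathbb B}$. We call $\mu$ a *representing measure over $G$*. The same identity holds for pluriharmonic $f$. In particular, the $z$-marginal of $\mu$ is the harmonic measure of $G$ at $0$.

**Lemma 3 (averaging).** *Let $\mu$ be a representing measure over a good domain $G$. There is a holomorphic map $h:G\to\mathbb C^k$, with $h(0)=0$ and $|h|\le\max_{\operatorname{supp}\mu}|w|$, that has the following property.*

*Let $\chi$ be a convex function and $\beta$ a bounded real Borel function on $\mathbb C^k$. Suppose that for $\mu$-almost every $(\zeta,w')$,*
$$\chi(w-w')\le\operatorname{Re}Q(w-w')+\beta(w')\qquad\text{for all }w\in E_\zeta. \tag{3}$$
*Then there is a pluriharmonic function $\Theta$ on $G\times\mathbb C^k$ such that*
$$\Theta(0,0)=\int\beta\,d\mu,\qquad \chi(w-h(z))\le\Theta(z,w)\quad\text{on }E|_G .$$

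*Proof.* Use a conformal coordinate in which $G$ is the unit disc. Disintegrate $\mu=\int\nu_\zeta\,d\sigma(\zeta)$, where $\sigma$ is normalised arc length and $\nu_\zeta$ is a probability measure on $E_\zeta$.

The moments $m_\alpha(\zeta)=\int w^\alpha\,d\nu_\zeta$ are bounded, and
$$\int\zeta^jm_\alpha\,d\sigma=\int z^jw^\alpha\,d\mu=0\qquad(j\ge1).$$
So they are boundary values of bounded holomorphic functions $m_\alpha(z)$. Taking $j=0$ shows that $m_\alpha(0)=0$ for $\alpha\ne0$. Let $h$ be the vector of first moments.

Let $\psi(z,w)$ be obtained by expanding $Q(w-w')$ and replacing each monomial $(w')^\alpha$ by $m_\alpha(z)$. Then $\psi$ is holomorphic and $\psi(0,0)=Q(0)=0$. Let $B(z)$ be the Poisson integral of $\zeta\mapsto\int\beta\,d\nu_\zeta$, and put $\Theta=\operatorname{Re}\psi+B$. It has the stated value at the origin.

For almost every $\zeta$, the functions $h$ and $B$ and the finitely many coefficients of $\psi$ have the expected radial limits at $\zeta$. Integrating (3) against $\nu_\zeta$ and using Jensen's inequality gives, for almost every $\zeta$,
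$$\chi(w-h(\zeta))\le\Theta(\zeta,w)\qquad\text{for all }w\in E_\zeta. \tag{4}$$

The function $v=\chi(w-h(z))-\Theta(z,w)$ is continuous and plurisubharmonic on $G\times\mathbb C^k$. Put
$$U(z)=\max\big(\{0\}\cup\{v(z,w):w\in E_z\}\big).$$
Then $U$ is bounded and upper semicontinuous. It is also subharmonic. Indeed, suppose $U\le\operatorname{Re}q$ on the boundary of a disc $D\Subset G$, where $q$ is a polynomial. The maximum principle on $E$, applied to $v-\operatorname{Re}q$, gives $U\le\operatorname{Re}q$ on $D$.

Since $E$ is closed, (4) shows that $U$ has radial limit $0$ almost everywhere. Being bounded, nonnegative and subharmonic, $U$ vanishes identically. ∎

The next proposition is the main step. Fix the absolute constant $\varepsilon=c_0/32$.

**Proposition 4.** *Let $Y$ be a relatively closed $1$-pseudoconcave subset of $\Delta\times\mathbb B$ containing the origin. Suppose that for all $(z,w),(z',w')\in Y$:*

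*(i) $\operatorname{Re}Q(w-w')>0$ if $z=z'$ and $w\ne w'$;*

*(ii) $\operatorname{Re}Q(w-w')\ge-\varepsilon$;*

*(iii) $\operatorname{Re}Q(w-w')\ge2$ if $|w-w'|>\frac18$.*

*Then $Y$ contains the graph of a holomorphic map $h:\Delta_{1/2}\to\mathbb B$ with $h(0)=0$.*

*Proof.* **Step 1: making the fibres compact.** Let $S$ be the set of unit vectors in the closure of the $w$-projection of $Y$. Put
$$E=Y\cup(\Delta\times S).$$
This set is closed in $\Delta\times\overline{\mathbb B}$. It is $1$-pseudoconcave, because $Y$ is and each added point lies on a horizontal disc in $E$. By continuity, (ii) and (iii) hold on $E$. Condition (i) may fail on $E$.

Put $\chi(W)=(|W|-\frac18)_+$, and let $\beta$ be $\varepsilon$ times the indicator function of $\{|w'|\ge\frac78\}$. Then (3) holds for any $w,w'$ in the same fibre of $E$:

- If $|w-w'|>\frac18$, use (iii) and $|w-w'|\le2$.
- If $|w-w'|\le\frac18$ and $|w'|\ge\frac78$, use (ii).
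- Otherwise both points belong to $Y$, and (i) applies.

**Step 2: iteration.** We construct good domains $G_0\Supset G_1\Supset\cdots$, holomorphic maps $h_j$, and pluriharmonic functions $\Theta_j$. Both $h_j$ and $\Theta_j$ are defined over a neighbourhood of $\overline G_j$, and they satisfy:

1. $|h_j|\le\frac12$ on $\overline G_j$.
2. $\chi(w-h_j(z))\le\Theta_j(z,w)$ on $E|_{\overline G_j}$, and $\Theta_j(0,0)\le2^{-j}\varepsilon$.
3. The compact set $K_j=\{z\in\overline G_j:\ |z|\le\frac34,\ |h_i(z)|\le\frac38\text{ for all }i\le j\}$ does not meet $\partial G_j$.

Start with $G_0=\Delta_{7/8}$, $h_0=0$ and $\Theta_0=\operatorname{Re}Q(w)+\varepsilon$. Property 2 follows from (ii) and (iii) with $w'=0$.

Given stage $j$, let $\mu_j$ be a representing measure over $G_j$. If $|w|\ge\frac78$, then $\chi(w-h_j)\ge\frac14$. Therefore
$$\int\beta\,d\mu_j\le4\varepsilon\int\Theta_j\,d\mu_j=4\varepsilon\,\Theta_j(0,0)\le2^{-j-1}\varepsilon .$$
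Lemma 3 now gives $h_{j+1}$ and $\Theta_{j+1}$ satisfying the inequalities of property 2 over $G_j$.

Let $G^*$ be the component containing $0$ of $\{z\in G_j:|h_{j+1}(z)|<\frac12\}$. It is simply connected, by the maximum principle for $|h_{j+1}|$. By property 3, the set $\{z\in K_j\cap G^*:|h_{j+1}(z)|\le\frac38\}$ is compact. Using a Riemann map of $G^*$, choose a good domain $G_{j+1}\Subset G^*$ that contains this set. Then properties 1–3 hold at stage $j+1$.

**Step 3: the domains stay large.** Let $z\in\partial G_j$ with $|z|\le\frac34$. By property 3, $|h_i(z)|>\frac38$ for some $i$ with $1\le i\le j$. So for every $w\in E_z$,
$$\sum_{l=0}^j\Theta_l(z,w)\ge\chi(w)+\chi(w-h_i(z))\ge|h_i(z)|-\tfrac14\ge\tfrac18 .$$
The sum on the left is nonnegative on $E|_{\partial G_j}$, and its $\mu_j$-integral is at most $2\varepsilon$. Hence $\partial G_j\cap\overline\Delta_{3/4}$ has harmonic measure at most $16\varepsilon<c_0$. The complement of $G_j$ is connected and unbounded, so (R1) gives
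$$\overline\Delta_{1/2}\subset G_j\qquad\text{for every }j.$$

**Step 4: the disc.** Let $\mu$ be a representing measure over $\Delta_{1/2}$. For every $j$,
$$\int(|w|-\tfrac58)_+\,d\mu\le\int\chi(w-h_j(z))\,d\mu\le2^{-j}\varepsilon .$$
So $\mu$ is supported in $\{|w|\le\frac58\}$. Let $h$ be the map that Lemma 3 associates with $\mu$. Then $|h|\le\frac58$.

Consider the compact set of triples $(\zeta,w,w')$ with $|\zeta|=\frac12$, $w,w'\in E_\zeta$ and $|w'|\le\frac58$. By (i) and (iii), $\operatorname{Re}Q(w-w')>0$ on this set unless $w=w'$. So for each $\rho>0$ there is $c_\rho>0$ such that on this set
$$c_\rho(|w-w'|-\rho)_+\le\operatorname{Re}Q(w-w').$$
Lemma 3 with $\beta=0$ gives a pluriharmonic function $\Theta$ with $\Theta(0,0)=0$ and
$$c_\rho(|w-h(z)|-\rho)_+\le\Theta(z,w)\qquad\text{on }E|_{\Delta_{1/2}}.$$

Let $0<s<\frac12$, and integrate this against a representing measure over $\Delta_s$. Since $\rho$ is arbitrary, that measure is supported on the graph of $h$. Its support lies in $E$ and projects onto the whole circle $|z|=s$. Thus the graph of $h$ lies in $E$. Since $|h|<1$, it lies in $Y$. ∎

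**Lemma 5 (lifting curves).** *Let $Z\subset\mathbb C^n\times\mathbb C^k$ be $n$-pseudoconcave and satisfy (2), and let $(a_0,b_0)\in Z$. There are $r>0$, a neighbourhood $U$ of $(a_0,b_0)$ in $Z$, and a compact set $K\subset Z$ with the following property.*

*For $(a,b)\in U$, every holomorphic immersion $\phi:\Delta\to\{|z-a_0|<r\}$ with $\phi(0)=a$ has a unique lift $h$ on $\Delta_{1/2}$ with $h(0)=b$. The map $(\phi,h)$ takes values in $K$, and $h$ depends continuously on $(\phi,b)$.*

*Proof.* Translate $(a_0,b_0)$ to the origin. Dilate $w$, changing $Q$ accordingly, so that $K=Z\cap\{|z|\le r_0,\ |w|\le2\}$ is compact for some $r_0>0$.

By (2) and compactness, we may multiply $Q$ by a positive constant so that $\operatorname{Re}Q(w-w')\ge3$ whenever $(0,w),(0,w')\in K$ and $|w-w'|\ge\frac18$. By compactness again, there is $r\in(0,r_0)$ such that (ii) and (iii) hold for all pairs of points of $K\cap\{|z|\le r\}$.

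Put $U=Z\cap\{|z|<r,\ |w|<1\}$. By Lemma 1(a), Proposition 4 applies to
$$Y=\{(\tau,w)\in\Delta\times\mathbb B:(\phi(\tau),b+w)\in Z\}.$$
This gives the lift. Uniqueness is Lemma 2(a). Continuity follows from uniqueness and Montel's theorem. ∎

## 4. Proof of Theorem B

Part (a) follows from Lemma 5, applied to $\phi(\tau)=a+r\tau/2$, and Lemma 2(b).

Assume now the hypotheses of (b). All differences of points in the same fibre lie in the closed cone
$$\mathcal C=\{W:\operatorname{Re}Q(W)\ge|W|^d\}.$$
There is a constant $C$ such that, for all $W\in\mathbb C^k$,
$$\tfrac12|W|^d-\operatorname{Re}Q(W)\le C\operatorname{dist}(W,\mathcal C)^d .$$
Indeed, both sides are positively homogeneous of degree $d$, and on the unit sphere the left side is negative near $\mathcal C$.

If $B$ is a holomorphic map near $\overline\Delta_s$ with $B(0)=0$, then $Q(B)$ has mean zero on $|\tau|=s$. Hence, with $\sigma$ denoting normalised arc length,
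$$\int_{|\tau|=s}|B|^d\,d\sigma\le2C\int_{|\tau|=s}\operatorname{dist}(B,\mathcal C)^d\,d\sigma. \tag{5}$$

**Lemma 6 (polarisation).** *Let $e,e'\in\mathbb C^n$ be linearly independent, and let $D\subset\mathbb C$ be a disc. Let $\Phi:D\times\Delta_\rho\to\mathbb C^k$ be continuous, with*
$$(a+\tau e+\lambda e',\ \Phi(\tau,\lambda))\in Z .$$
*If $\Phi$ is holomorphic in $\lambda$ and $\Phi(\cdot,0)$ is holomorphic, then $\Phi$ is holomorphic.*

*Proof.* Write $\Phi=\sum_j\Phi_j(\tau)\lambda^j$. The coefficients are continuous and the series converges locally uniformly. We show by induction that each $\Phi_j$ is holomorphic. Let $j\ge1$, and assume this for $\Phi_0,\dots,\Phi_{j-1}$.

Fix a point of $D$. After translating $\tau$ and rescaling both variables, we may assume that this point is $0$ and that $\Phi$ is defined near the closed unit bidisc. We may also assume that Lemma 5, at the point $(a,\Phi(0,0))$, applies to all the curves
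$$\tau\mapsto a+\tau e+\tau^le',\qquad l\ge1.$$
Let $h_l$ be their lifts on $\Delta_{1/2}$ with $h_l(0)=\Phi(0,0)$. The maps
$$A_l=h_l-\sum_{i<j}\tau^{il}\Phi_i$$
are holomorphic and vanish at $0$. The points $h_l(\tau)$ and $\Phi(\tau,\tau^l)$ lie in the same fibre of $Z$. So their difference satisfies
$$A_l(\tau)-\tau^{jl}\Phi_j(\tau)+O(|\tau|^{(j+1)l})\in\mathcal C,$$
where the implied constant is independent of $l$.

Fix $0<s<\frac12$. By Fejér's theorem there are Laurent polynomials $R_l$, with all exponents greater than $-l$, that converge uniformly to $\Phi_j$ on $|\tau|=s$. Then $B_l=A_l-\tau^{jl}R_l$ is holomorphic and vanishes at $0$. On the circle, $\operatorname{dist}(B_l,\mathcal C)=o(s^{jl})$ uniformly as $l\to\infty$. By (5),
$$\tau^{-jl}A_l\longrightarrow\Phi_j\qquad\text{in }L^d(\{|\tau|=s\}).$$

The maps $\tau^{-jl}A_l$ are holomorphic on the punctured disc and do not depend on $s$. So for each integer $m$, the coefficient
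$$c_m=\frac1{2\pi i}\oint_{|\tau|=s}\Phi_j(\tau)\,\tau^{-m-1}\,d\tau$$
is independent of $s\in(0,\frac12)$. Letting $s\to0$ gives $c_m=0$ for $m<0$. Therefore $\Phi_j=\sum_{m\ge0}c_m\tau^m$ on $\Delta_{1/2}$. ∎

*Proof of Theorem B(b).* Fix $x_0\in Z$, and regard $\mathbb C^j$ as the span of the first $j$ basis vectors of $\mathbb C^n$. We prove the following claim by induction on $j\le n$.

*There are a neighbourhood $U_j$ of $x_0$ in $Z$, a radius $\rho_j>0$, and a continuous map $h:U_j\times\Delta_{\rho_j}^j\to\mathbb C^k$, holomorphic in the second variable, such that for $x=(a,b)\in U_j$,*
$$h(x,0)=b,\qquad(a+\tau,h(x,\tau))\in Z .$$

The case $j=0$ is trivial. Given the claim for $j<n$, shrink $U_j$ and $\rho_j$ so that all these points are close to $x_0$. By Lemma 5, the line $\lambda\mapsto a+\tau+\lambda e_{j+1}$ has a lift $\Phi(x,\tau,\lambda)$ with initial value $h(x,\tau)$. It is defined on a fixed disc and is jointly continuous.

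Apply Lemma 6 in each pair of variables $(\tau_i,\lambda)$. It shows that $\Phi(x,\cdot,\cdot)$ is separately holomorphic, hence holomorphic. This proves the claim for $j+1$.

The case $j=n$ and Lemma 2(b) give a flow box $H$. For $t\ne t'$, the function $\operatorname{Re}Q(H(z,t)-H(z,t'))$ is positive and pluriharmonic in $z$. It is comparable to $|H(z,t)-H(z,t')|^d$. On a smaller ball, Harnack's inequality therefore gives
$$C^{-1}|t-t'|\le|H(z,t)-H(z,t')|\le C|t-t'|.$$
Together with the Cauchy estimates in $z$, this shows that the flow box is bi-Lipschitz. ∎

## 5. Proof of Theorem A

Put $Q(W)=\sum_jW_j^2$, so that $\operatorname{Re}Q(W)=|\operatorname{Re}W|^2-|\operatorname{Im}W|^2$. Let $W\ne0$ be the difference of two points in a fibre of $\Gamma(g)$.

- Under (1), $\operatorname{Re}Q(W)\ge\frac{1-L^2}{1+L^2}|W|^2$.
- Under the hypothesis of (c), $\operatorname{Re}Q(W)>0$.
- If $k=1$, then $\operatorname{Re}W\ne0$.

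In every case $Q(W)\notin(-\infty,0]$, so Lemma 2 applies.

### Step 1: the case $p=0$

For $k\ge2$, Theorem B shows that $Z$ is laminated, also under the hypothesis of (c).

For $k=1$, we must show that the leaves given by (R2) have a uniform size. Work near $0\in Z$. After localising, dilating $w$ and using Tietze's theorem, we may assume that $g$ is continuous on $\overline D$, where $D=\{|z|<R\}\times(-1,1)$, and that $Z$ is closed in $D\times i\mathbb R$.

Fix $\delta>0$ with $80\delta^2<c_0$. By Lavrentiev's theorem, there is a polynomial $F$ with $|F(w)-\operatorname{Re}w|<\delta$ on the arc $\{u+ig(0,u):|u|\le1\}$. After shrinking $R$, this inequality holds on $Z$.

Let $(a,b)\in Z$ with $|a|<R/8$ and $|b|<\delta$. Let $w=f(z)$ be the leaf through it given by (R2). For a vector $e$ with $|e|=R/2$, put
$$\theta(\tau)=F(f(a+\tau e))$$
on the open set $V\subset\Delta$ where this is defined. Then $|\operatorname{Im}\theta|<\delta$ and $|\theta(0)|<2\delta$. Since the leaf is closed, $\liminf|\operatorname{Re}\theta|\ge1-\delta$ at each point of $\Delta\cap\partial V$.

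Choose $c\in(\frac14,\frac12)$ such that $\pm c$ are regular values of $\operatorname{Re}\theta$. Then $\{|\operatorname{Re}\theta|=c\}$ is a closed one-dimensional submanifold of $\Delta$. None of its components is compact, because $\operatorname{Im}\theta$ is strictly monotone along each of them.

Let $V'$ be the component containing $0$ of $\{|\operatorname{Re}\theta|<c\}$. The positive harmonic function $\operatorname{Re}(\theta^2)+\delta^2$ is at most $5\delta^2$ at $0$, and at least $\frac1{16}$ on $\Delta\cap\partial V'$. So $\Delta\cap\partial V'$ has harmonic measure at most $80\delta^2<c_0$.

If $\partial V'$ met $\overline\Delta_{1/2}$, a level curve in the complement of $V'$ would run from there to the unit circle. This contradicts (R1). Hence $\overline\Delta_{1/2}\subset V'$.

Since $e$ is arbitrary, $f$ is defined on $\{|z|<R/8\}$ and satisfies $|\operatorname{Re}f|\le\frac12+\delta$ there. Lemma 2(b) gives a flow box.

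### Step 2: sets with finite fibres over $\mathbb C^n$

*Let $P\subset\mathbb C^n$ be a ball. Let $Y\subset P\times\mathbb C^m$ be nonempty, bounded, relatively closed and $n$-pseudoconcave, with finite fibres. Then $Y$ is analytic of pure dimension $n$.*

By Lemma 1(b) and (R3), each of the $m$ coordinate projections of $Y$ to $P\times\mathbb C$ is an analytic hypersurface, proper over $P$. Their fibre product $A$ is analytic and contains $Y$. Outside a proper analytic subset $\Sigma\subset P$, it is a finite unbranched covering.

Each point of $Y$ is isolated in its fibre. So it has arbitrarily small neighbourhoods in $Y$ that are proper over open subsets of $P$. By Lemma 1(b) and (d), the projection $Y\to P$ is open.

It follows that $Y|_{P\setminus\Sigma}$ is open and closed in $A|_{P\setminus\Sigma}$, and dense in $Y$. Hence $Y$ is a union of $n$-dimensional irreducible components of $A$.

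If the fibres are single points, then $Y$ is the graph of a continuous map that is holomorphic off $\Sigma$. This map is then holomorphic on $P$.

### Step 3: proof of (a), (b) and (c)

Let $x\in Z$. Since $x$ is isolated in its $\pi$-fibre, we can replace $Z$ by a neighbourhood of $x$ that is bounded and relatively closed in $\Omega\times\mathbb C^p$, with $\Omega\subset\mathbb C^{n+k}$ open. By Lemma 1(b) and Step 1, $\pi(Z)$ has a flow box $H$ on $P\times T$ at $\pi(x)$. The sets
$$Y_t=\{(z,w,\zeta)\in Z:\ z\in P,\ w=H(z,t)\},\qquad t\in T,$$
are disjoint, and their union is a neighbourhood of $x$ in $Z$.

On $Z|_P$, the holomorphic function $Q(w-H(z,t))$ omits $(-\infty,0)$ and vanishes exactly on $Y_t$. By Lemma 1(c), $Y_t$ is $n$-pseudoconcave. By Step 2, it is analytic of pure dimension $n$. It is proper over $P$ with finite fibres, which proves (b).

If $\pi$ is injective, it is a homeomorphism onto its image, because it is proper. By Step 2, each $Y_t$ is a holomorphic graph. So the flow box lifts to $Z$, which proves (a). Step 1 covers the hypothesis of (c), so (c) follows as well.

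### Step 4: proof of (d)

Let $Z$ be the image of the set $\mathcal E$ of (R4) under the linear embedding
$$\mathbb C^n\times\mathbb C\to\mathbb C^n\times\mathbb C^k\times\mathbb C^p,\qquad(z,\xi)\mapsto\big(z,(\xi,i\xi,0,\dots,0),0\big).$$
A test function restricts to a test function on this $(n+1)$-dimensional subspace. So $Z$ is $n$-pseudoconcave. It contains no analytic set of positive dimension. It lies in $\Gamma(g)\times\{0\}$ for $g(z,u)=(-u_2,u_1,0,\dots,0)$, and this map satisfies (1) with $L=1$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary C.* Choose linear coordinates $(z,w)\in\mathbb C^n\times\mathbb C^{N-n}$ such that $z$ is injective on $T_xS\cap iT_xS$. Then $V=T_xS\cap\{z=0\}$ contains no complex line. After a complex linear change of $w$, we have $V\subset\{0\}\times\mathbb R^{N-n}$.

Since $S$ is $C^1$, every limit of unit secants whose endpoints tend to $x$ lies in $T_xS$. For secants joining points with equal $z$, the limit lies in $V$. So near $x$, differences $W$ of points in the same fibre satisfy $|\operatorname{Im}W|\le\frac12|\operatorname{Re}W|$. Theorem B(b) applies with $Q=\frac53\sum_jW_j^2$. ∎

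The bound $n$ on the complex tangent space cannot be raised to $n+1$, as $\mathcal E\subset S=\mathbb C^{n+1}$ shows.

*Proof of Corollary D.* Write $\mathcal L$ for the Levi form and $\mathcal N_x$ for the kernel of $\mathcal L\varphi$ at $x$. As in the smooth theory [Se], consider the graph
$$\Gamma=\{(x,\gamma(x)):x\in\Omega\}\subset\mathbb C^{2m},\qquad\gamma=(\partial\varphi/\partial x_1,\dots,\partial\varphi/\partial x_m).$$
It is a $C^1$ manifold. We have $d\gamma_x(y)=A_xy+B_x\bar y$, where $A_x=(\varphi_{x_ix_j})$ and $B_x=(\varphi_{x_i\bar x_j})$. Moreover, $B_x\bar y=0$ exactly when $y\in\mathcal N_x$. So the complex tangent space of $\Gamma$ is
$$\{(\xi,A_x\xi):\xi\in\mathcal N_x\}, \tag{6}$$
which has dimension $n$.

We show that $\Gamma$ is $n$-pseudoconcave. Let a $C^2$ function $\psi$ have a local maximum on $\Gamma$. After translating and subtracting a real linear function from $\varphi$, we may assume that the maximum is at the origin. We may also assume $\psi(0)=0$.

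Write the linear part of $\psi$ at the origin as $\ell(x)+2\operatorname{Re}\sum_j a_jy_j$, for $(x,y)\in\mathbb C^m\times\mathbb C^m$. Let $\psi_2$ be its quadratic part. Taylor's formula gives
$$\psi(x,\gamma(x))=D_a\varphi(x)+q(x)+o(|x|^2),\qquad q(x)=\ell(x)+\psi_2(x,A_0x+B_0\bar x),$$
where $D_a$ is the real directional derivative along $a$. So for each $\delta>0$, the function $D_a\varphi+q-\delta|x|^2$ has a strict local maximum at $0$.

The $C^2$ functions $v_t(x)=(\varphi(x+ta)-\varphi(x))/t$ converge locally uniformly to $D_a\varphi$ as $t\downarrow0$. Hence $v_t+q-\delta|x|^2$ has local maxima at points $x_t\to0$.

Let $\xi\in\mathcal N_0$. Since the rank is constant, there are $\xi_t\in\mathcal N_{x_t}$ with $\xi_t\to\xi$. Plurisubharmonicity gives
$$\mathcal Lv_t(x_t;\xi_t)=t^{-1}\mathcal L\varphi(x_t+ta;\xi_t)\ge0 .$$
The Levi form of $q$ is constant, so the second derivative test at $x_t$ gives $\mathcal Lq(\xi_t)\le\delta|\xi_t|^2$. Letting $t\to0$ and then $\delta\to0$, we obtain $\mathcal Lq(\xi)\le0$.

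Since $B_0\bar\xi=0$, we have $\mathcal Lq(\xi)=\mathcal L\psi(0;(\xi,A_0\xi))$. Thus the Levi form of $\psi$ is nonpositive on the $n$-dimensional space (6), and $\psi$ is not a test function. This proves that $\Gamma$ is $n$-pseudoconcave.

Corollary C now gives bi-Lipschitz flow boxes on $\Gamma$. The projection $z$ chosen in its proof is an isomorphism on (6), so its fibres in $\Gamma$ are locally $C^1$ manifolds. The flow boxes are therefore foliation charts.

The leaves are complex $n$-manifolds in $\Gamma$, so their tangent spaces are the spaces (6). They project biholomorphically to complex manifolds in $\Omega$ tangent to $\mathcal N$. On these, $\gamma$ is holomorphic and $\varphi$ is pluriharmonic. ∎
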